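\documentclass[11pt,reqno]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SSigma}{\mathcal{S}\Sigma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal any-dimensional Reznick exponent]{The optimal exponent in the any-dimensional\\ Reznick Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in\R[p_2,p_3,\dots]$ be a homogeneous symmetric function with $\varepsilon\le f\le 1$ on the unit sphere of every dimension. Debus and Schabert proved that some product $p_2^kf$ is a sum of squares in all dimensions, and asked for a bound on $k$. We prove that $k=O(\varepsilon^{-1/3})$ suffices, with a constant depending only on the degree of $f$. This is optimal up to the constant in every even degree at least $10$. The proof conditions a pseudo-expectation until the variables fall into boundedly many blocks, and then rounds the moments of each block to those of a real point. We also obtain bounds for non-homogeneous symmetric functions and for symmetric functions involving $p_1$.
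\end{abstract}

\maketitle

\section{Introduction}

By Reznick's Positivstellensatz \cite{Rez}, a form $f$ in $n$ variables with $0<\varepsilon\le f\le1$ on the unit sphere becomes a sum of squares after multiplication by $(\sum_iX_i^2)^k$. The exponent $k$ determines the size of the semidefinite program that finds the certificate. For fixed degree and fixed $n$, Reznick obtained $k=O(\varepsilon^{-1})$, and Fang and Fawzi \cite{FF} obtained $k=O(\varepsilon^{-1/2})$. The optimal order $\varepsilon^{-1/4}$ was recently announced, with formal proofs, in \cite{BGH}. All these bounds depend on $n$.

Debus and Schabert \cite[Theorem~3.7]{DS} proved that for a symmetric function $f\in\R[p_2,p_3,\dots]$ which satisfies the same inequalities in every dimension, one exponent works for all $n$. They later showed that positive definite symmetric functions need not have any uniform multiplier \cite{DS2}. The proof in \cite{DS} uses the Archimedean representation theorem and gives no information on $k$. Finding a bound is posed as a problem in \cite[Section~8]{DS}. For even symmetric functions, the P\'olya-type argument in \cite[Corollary~3.3]{DS} gives $k=O(\varepsilon^{-1})$.

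\subsection*{Main contributions}
We determine the order of the any-dimensional exponent. Theorem~\ref{thm:main} shows that $k=O(\varepsilon^{-1/3})$ suffices, without logarithmic factors. Theorem~\ref{thm:lower} gives a matching lower bound in every even degree at least $10$. Thus the worst-case error at level $k$ of the sum of squares hierarchy for these functions, taken over all dimensions, is of order $k^{-3}$, while it is $O(k^{-4})$ in each fixed dimension. The difference is caused by about $k$ equal coordinates of size about $k^{-1/2}$, whose number a certificate of degree $k$ cannot recognize to be an integer.

In Section~\ref{sec:gen} we extend the bound to non-homogeneous symmetric functions and, with the multiplier $p_2(p_2+p_1^2)$, to functions involving $p_1$. We also show that the hypothesis on the leading coefficient in \cite[Theorem~5.4]{DS} cannot be dropped, which answers another question from \cite{DS}.

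Several of our tools adapt known ideas. Reweighting pseudo-expectations by sums of squares, to fix a scalar or to locate large coordinates, is a standard rounding technique \cite{BKS14,BKS17}. Lemma~\ref{lem:est} uses a polynomial kernel, as in \cite{FF}, and Lemma~\ref{lem:trunc} is a polynomial form of amplitude amplification \cite{BHMT}. Lemma~\ref{lem:round} starts from systematic sampling \cite{Mad}. The lower bound uses Grigoriev's knapsack functional \cite{Gri}. Half-integer multiplicities were already used as an obstruction for symmetric functions in \cite{DS2}.

\subsection*{Notation}
Let $p_j=\sum_iX_i^j$. We write $f^{(n)}$ for the truncation of a symmetric function $f$ to $n$ variables, and $\SSigma$ for the set of $f$ all of whose truncations are sums of squares (sos). We put $\mathbb S^\infty=\bigcup_n\mathbb S^{n-1}$. The norm $\|g\|$ is the sum of the absolute values of the coefficients of $g$, taken in the power sum basis if $g$ is a symmetric function. For vectors, $|v|$ is the Euclidean norm, $v_S$ is the restriction to the index set $S$, and products and powers are coordinatewise. The all-ones vector is $\one$, and $\one_S$ is the indicator vector of $S$.

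\section{States and measurements}

This section provides the operations on pseudo-expectations used in the proof. Fix an integer $D\ge6$. Let $R$ be the ring of polynomial functions on the unit sphere of $\R^{2+n}$, with coordinates $Y_1,Y_2,X_1,\dots,X_n$. The two extra variables are needed only in Section~\ref{sec:gen}. Let $\Sigma_r\subset R$ be the cone of sums of squares of polynomials of degree at most $r$.

We write $g\preceq h$ if $h-g$ is sos in $R$. The Cauchy--Schwarz inequality and the AM--GM inequality for squares hold in this sense, by identities of Lagrange and Hurwitz. By the Markov--Luk\'acs theorem, a univariate polynomial inequality on $[a,b]$ may be applied to any $h$ with $a\preceq h\preceq b$. The degrees of these certificates are proportional to the degrees of the expressions involved.

\begin{definition}
A \emph{state of order $r$} is a linear functional $L$ on $R_{\le 2r}$ with $L(1)=1$ which is non-negative on $\Sigma_r$. A \emph{measurement of cost $c$} is a finite family $(\chi_a)$ in $\Sigma_c$ with $\sum_a\chi_a=1$. Applying it to $L$ produces the \emph{outcome} $a$ with probability $L(\chi_a)$, and replaces $L$ by the state $h\mapsto L(\chi_ah)/L(\chi_a)$ of order $r-c$.
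\end{definition}

Let $k$ be large. We start from a state $L_0$ of order $C_0k$ and apply a sequence of measurements of total cost $O(k)$, each chosen according to the earlier outcomes. The constant $C_0$ is large enough that all certificates used below are available and the final state $L$ has order at least $k$. Expectation over the outcomes is denoted by $\E$. Since $\sum_a\chi_a=1$, a measurement does not change the expected value of the state at a polynomial chosen beforehand. So estimates in expectation survive later measurements. At some points the procedure may \emph{fail} and stop. Quantities which were never constructed count as zero in expectations.

Implied constants never depend on $n$, $k$ or $L_0$. We put $K=\lfloor k^\delta\rfloor$, and write $K^*$ for any power of $K$ whose exponent depends on $D$ but not on $\delta$. We choose $\delta=\delta(D)>0$ so small that all such powers below are at most $k^{1/100}$.

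\begin{definition}
Let $v$ be a vector of polynomials of degree $o(k)$ and let $\lambda>0$, both depending on the outcomes. We write
\begin{align*}
v\prec\lambda\quad&\text{if } \E L\big(|v/\lambda|^{2M}\big)=O_M(1)\text{ for every fixed }M,\\
v\prec_\infty\lambda\quad&\text{if } \E L\big(\textstyle\sum_i(v_i/\lambda)^{2M}\big)=O_M(1)\text{ for every sufficiently large fixed }M.
\end{align*}
A polynomial $h$ is \emph{known up to $\lambda$} if $h-\hat h\prec\lambda$ for a number $\hat h$ determined by the outcomes. An error is \emph{negligible} if it is $\prec k^{-J}$, where the construction allows us to choose the constant $J$ as large as we need.
\end{definition}

The function $v\mapsto L(|v|^{2M})$ is convex, since the second directional derivatives of $|v|^{2M}$ are sos. Hence both relations satisfy the triangle inequality, and both are preserved when we subtract from a vector the mean of its coordinates. Clearly $v\prec\lambda$ implies $v\prec_\infty\lambda$. By Cauchy--Schwarz, $\prec$ is compatible with products and inner products. Moreover,
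\begin{equation}\label{eq:prod}
v\prec\lambda\ \text{ and }\ w\prec_\infty b\quad\Longrightarrow\quad vw\prec\lambda b,
\end{equation}
because $|vw|^{2M}\preceq|v|^{2M-2}\sum_iv_i^2w_i^{2M}\preceq|v|^{4M}+\sum_iw_i^{4M}$.

\begin{lemma}[Estimation]\label{lem:est}
Let $r\ge1$ and $|v|^2\preceq\lambda^2$. At cost $O(r\deg v)$ we can obtain a number $e\in[\lambda/r,2\lambda]$ with $|v|^2-e^2\prec e\lambda/r$. Likewise, if $h^2\preceq\lambda^2$, then $h$ becomes known up to $\lambda/r$ at cost $O(r\deg h)$.
\end{lemma}
\begin{proof}
We may take $r$ to be an integer. Fix a smooth function $\varphi$ supported in $(-1,1)$ with $\varphi(0)=1$. Put $\Phi(\vartheta)=c\,|\sum_j\varphi(j/r)\exp(ij\vartheta)|^2$ and $\vartheta_a=\pi a/r$ for $0\le a<2r$. Since $\Phi$ has degree less than $2r$, a suitable $c\asymp r^{-2}$ gives $\sum_a\Phi(\vartheta-\vartheta_a)=1$. Summation by parts gives $\Phi(\vartheta)=O_M((1+r|\vartheta|)^{-M})$ for $|\vartheta|\le\pi$. Define polynomials in $t=\sin^2(\vartheta/2)$, and numbers, by
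\[
\chi_a(t)=\tfrac12\big(\Phi(\vartheta-\vartheta_a)+\Phi(-\vartheta-\vartheta_a)\big),\qquad e_a=|\sin(\vartheta_a/2)|+1/r.
\]
If $\vartheta$ or $-\vartheta$ has distance $x$ from $\vartheta_a$ modulo $2\pi$, then $|t-e_a^2|=O((1+rx)^2e_a/r)$. Hence $\sum_a\chi_a(t)\,(r(t-e_a^2)/e_a)^{2M}=O_M(1)$ on $[0,1]$. Substitute $t=|v|^2/\lambda^2$ or $t=(1+h/\lambda)/2$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $v$ have bounded degree, let $|v|^2\preceq O(1)$ and let $\lambda\ge K/k$.
\begin{enumerate}
\item If $v\prec\lambda/K$ or $|v|^2-\lambda^2\prec\lambda^2/K$, then $v$ differs negligibly from a vector $\tilde v$ of degree $O(1+1/\lambda)$ with $|\tilde v|^2\preceq O(\lambda^2)$.
\item If $v\prec_\infty\lambda/K$, the same holds with the conclusion $\tilde v_i^2\preceq O(\lambda^2)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|v|^2\preceq1$ and that $\lambda$ is small. For odd $j$ define the polynomial $U$ by $U(\sin^2\vartheta)=\sin(j\vartheta)/(j\sin\vartheta)$. On $[0,1]$ we have $|U|\le1$ and $tU(t)^2\le j^{-2}$, and Markov's inequality for derivatives gives $U'=O(j^2)$. Choose $j\asymp1/\lambda$ with $U\ge1/2$ on $[0,\lambda^2]$. For $t_0\in\{0,\lambda^2\}$ and a large constant $J$, the polynomial $T=1-(1-U/U(t_0))^J$ satisfies
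\[
tT(t)^2=O(\lambda^2),\qquad |T(t)-1|=O\big(|t-t_0|^J\lambda^{-2J}\big)\qquad(0\le t\le 1).
\]
Take $\tilde v=T(|v|^2)v$ in (1), and $\tilde v_i=T(v_i^2)v_i$ with $t_0=0$ in (2). The error is $\prec K^{-J}$, in the second case by \eqref{eq:prod}.
\end{proof}

Suppose that $|v|^2\preceq\lambda^2$, let $\beta>0$ and put $m=\lceil\lambda^2/\beta^2\rceil$. To \emph{sample $v$ at resolution $\beta$} means to apply $m$ times the measurement formed by the polynomials $\pi_i=v_i^2/(m\beta^2)$ and $1-\sum_i\pi_i$. This costs $O(m\deg v)$. Let $H_i$ count the occurrences of the outcome $i$, and let $S=\{i\mid H_i>0\}$.

\begin{lemma}[Sampling]\label{lem:sample}
For sums of squares $g_i$ chosen before the sampling, the following hold, also conditionally on the earlier outcomes.
\begin{enumerate}
\item $\E L\big(\sum_{i\notin S}g_i(v_i/\beta)^{2M}\big)\le M!\,\E L\big(\sum_ig_i\big)$.
\item $\E L\big(\sum_{i\in S}g_i\big)\le\E L\big(\sum_ig_iv_i^2/\beta^2\big)$.
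\item $\E L\big((H_i-v_i^2/\beta^2)^{2M}\big)\le O_M(1)\,\E L\big(1+(v_i/\beta)^{2M}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The event $H_i=j$ has weight $\binom mj\pi_i^j(1-\pi_i)^{m-j}$. Substitute $t=\pi_i$ in the inequalities $(mt)^M(1-t)^m\le M!$ and $1-(1-t)^m\le mt$ on $[0,1]$, and in the bound $O_M(1+(mt)^M)$ for the $2M$-th central moment of the binomial distribution.
\end{proof}

The last measurement separates two tight clusters without a logarithmic loss in the cost.

\begin{lemma}[Separation]\label{lem:sep}
Let $|z|^2\preceq W$, where $W$ is large. There is a measurement of cost $O(W\deg z)$ which fails with probability at most $2e^{-W}$ and otherwise returns a set $S$ with
\[
\E L\big(|z-\tfrac\pi2\one_S|^2\big)\le2\,\E L\big(|z(z-\tfrac\pi2\one)|^2\big)+e^{-W/2}.
\]
\end{lemma}
\begin{proof}
Let $m=40\lceil W\rceil$, and let $\phi_S$ be the Taylor polynomial of total degree $m$ of $\prod_{i\in S}\sin z_i\prod_{i\notin S}\cos z_i$. Put $G=\sum_S\phi_S^2$ and $G_i=\sum_{S\ni i}\phi_S^2$. These polynomials are even in every variable, and they agree up to degree $m$ with $1$ and $\sin^2z_i$. Their coefficients are majorized by those of $\prod_j\cosh2z_j$ and $\sinh^2z_i\prod_{j\ne i}\cosh 2z_j$, hence by those of $e^{2|z|^2}$ and $z_i^2e^{2|z|^2}$. Since $\sum_{j\ge m/2}(2W)^j/j!\le e^{-W}$, we obtain
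\[
\pm(G-1)\preceq e^{-W},\qquad\pm(G_i-s_m(z_i))\preceq e^{-W}z_i^2,
\]
where $s_m$ is the Taylor polynomial of degree $m$ of $\sin^2$. Also $|s_m(t)-\sin^2t|\le e^{-W}t^2$ for $t^2\le W$. Take the outcomes $\phi_S^2/(1+e^{-W})$ and complete them by one failing outcome. The claim follows from
\[
\sum_S\phi_S^2\,|z-\tfrac\pi2\one_S|^2=|z|^2G+\sum_i\big(\tfrac{\pi^2}4-\pi z_i\big)G_i
\]
and the inequality
$t^2+(\frac{\pi^2}4-\pi t)\sin^2t=t^2\cos^2t+(t-\frac\pi2)^2\sin^2t\le2t^2(t-\frac\pi2)^2$,
applied with $s_m$ in place of $\sin^2$ on $[-\sqrt W,\sqrt W]$. The errors add up to $O(W^{3/2}e^{-W})$.
\end{proof}

\section{An effective any-dimensional Reznick Positivstellensatz}

In this section we state the main theorem and reduce it to a statement about measurements.

\begin{theorem}\label{thm:main}
For every $d$ there is a constant $C_d$ with the following property. Let $f\in\R[p_2,\dots,p_{2d}]$ be homogeneous of degree $2d$, and suppose that $0<\varepsilon\le f\le1$ on $\mathbb S^\infty$. Then
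\[
p_2^kf\in\SSigma\qquad\text{for all integers }k\ge C_d\,\varepsilon^{-1/3}.
\]
\end{theorem}

Every such $f$ is bounded on $\mathbb S^\infty$, so the condition $f\le 1$ is only a normalization. We prove the following more general result, in which non-negativity is needed only in the dimension under consideration.

\begin{theorem}\label{thm:general}
There is a constant $C=C(D)$ with the following property. Let $n$ be arbitrary, let $g$ be a polynomial of degree at most $D$, and suppose that $F=g(Y_1,Y_2,p_2^{(n)},\dots,p_D^{(n)})$ is non-negative on $\R^{2+n}$. Then $F+C\|g\|r^{-3}\in\Sigma_r$ for all $r\ge C$.
\end{theorem}

The key step is the next proposition.

\begin{proposition}\label{prop:key}
Let $F$ be as in Theorem~\ref{thm:general}, with $\|g\|=1$. There is an integer $C_0=C_0(D)\ge2$ and a sequence of measurements which turns a state of order $C_0k$ into a random state $L$ of order at least $k$ with the following property. For every $\theta>0$ there is $C_\theta=C_\theta(D)$ such that, for $k\ge C_\theta$, we have $L(F)\ge-C_\theta k^{-3}$ with probability at least $1-\theta$.
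\end{proposition}

It is essential that $C_0$ does not depend on $\theta$. The proof of the proposition has two parts. In Section~\ref{sec:blocks} we partition the variables into boundedly many blocks whose power sums are sharply concentrated. In Section~\ref{sec:round} we construct a random real point at which the expected value of $F$ is $L(F)+O(k^{-3})$. We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume $\|g\|=1$. Let $\err(r)$ be the supremum of $\max\{0,-L(F)\}$ over all states of order $r$. It is non-increasing in $r$. Since $\pm p_j\preceq1$ for $j\ge2$, it is at most $1$ once $r$ exceeds a constant depending on $D$. From $L_0(F)=\E L(F)$ and Proposition~\ref{prop:key} we get
\[
\err(C_0k)\le\theta\err(k)+C_\theta k^{-3}\qquad(k\ge C_\theta).
\]
Taking $\theta=\frac12C_0^{-3}$ and iterating gives $\err(r)=O(r^{-3})$. The constant $1$ is an interior point of $\Sigma_r$, because $1\pm h\in\Sigma_r$ for every monomial $h$ of degree at most $2r$. By separation, a polynomial on which all states of order $r$ are positive lies in $\Sigma_r$. The claim follows.
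\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The supremum over $\mathbb S^\infty$ is a norm on the finite-dimensional space of homogeneous elements of degree $2d$ in $\R[p_2,p_3,\dots]$. So $\|f\|=O_d(1)$. Apply Theorem~\ref{thm:general} to $(f-\varepsilon p_2^d)^{(n)}$ with $r=k+d$ and put $Y_1=Y_2=0$. If $C_d$ is large, this gives $f^{(n)}=\sum_ig_i^2$ on $\mathbb S^{n-1}$ with $\deg g_i\le r$. After averaging over $x\mapsto-x$ we may assume $g_i(-x)=\pm g_i(x)$. Then each $g_i$ agrees on the sphere with a form of degree $r$ or $r-1$, and homogenization shows that $(p_2^kf)^{(n)}$ is sos.
\end{proof}

\section{Partitioning the variables into blocks}\label{sec:blocks}

A \emph{block} is a non-empty set $B\subset\{1,\dots,n\}$ determined by the outcomes. Let $N=|B|$, let $\Pi$ be the orthogonal projection of $\R^B$ onto $\one^\perp$, and put
\[
\xi=N^{-1/2}\sum_{i\in B}X_i,\qquad w=\Pi X_B,\qquad\sigma_j=\sum_{i\in B}w_i^j.
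\]
We write $\sigma_j(B)$ when the block has to be named. For $j\ge2$ we have
\begin{equation}\label{eq:center}
\sum_{i\in B}X_i^j=N^{1-j/2}\xi^j+\sum_{l=2}^j\binom jl\big(\xi/\sqrt N\big)^{j-l}\sigma_l,
\end{equation}
and the coefficients are bounded independently of $N$. Let $\mathcal K_N$ be the image of $\one^\perp\subset\R^N$ under $(p_2,\dots,p_D)$. For each new block we use Lemma~\ref{lem:est} to obtain $\rho\in[1/k,2]$ with
\[
\sigma_2-\rho^2\prec\rho/k,\qquad\text{and we put}\qquad\beta=\sqrt{\rho/k}.
\]
If $\rho>k^{-3/4}$, then $\rho/\beta=k\beta\ge k^{1/8}$. In this case $\tilde w$ denotes the truncation of $w$ from Lemma~\ref{lem:trunc}. It has degree $O(1/\rho)$ and satisfies $|\tilde w|^2\preceq O(\rho^2)$.

\subsection{Rich, small and thin blocks}

Given $b>0$, divide $[-Kb,Kb)$ into $2K^2$ half-open \emph{cells} of length $b/K$. A cell is \emph{heavy} for $y\in[-Kb,Kb)^N$ if it contains at least $N/K^4$ coordinates of $y$.

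\begin{lemma}\label{lem:ift}
There is $\alpha=\alpha(D)$ such that the following holds for large $K$. If $y$ has at least $2D$ heavy cells and $|p_1(y)|\le NbK^{-\alpha}$, then $\mathcal K_N$ contains every $(t_2,\dots,t_D)$ with $|t_j-p_j(y)|\le Nb^jK^{-\alpha}$ for all $j$.
\end{lemma}
\begin{proof}
Assume $b=1$. Choose $D$ pairwise non-adjacent heavy cells and $N'=\lceil N/K^4\rceil$ coordinates in each. Translate these $D$ groups by $x_1,\dots,x_D$, and consider the change of $(p_1,\dots,p_D)/N'$ as a function of $x$. Its Jacobian determinant at $0$ is $D!$ times an average of Vandermonde determinants. These have the same sign and absolute value at least $K^{-D^2}$. The first and second derivatives are $O(K^D)$ for $|x|\le1$. By the quantitative inverse function theorem, the image contains a ball of radius $1/K^*$ about $0$.
\end{proof}

\begin{definition}
A block is \emph{rich} if $\mathcal K_N$ contains a box $\prod_j[m_j-\lambda_j,m_j+\lambda_j]$ with $\sigma_j-m_j\prec\lambda_j/K$ for $2\le j\le D$. It is \emph{small} if $\rho\le k^{-3/4}$. It is \emph{thin} if $\rho>k^{-3/4}$ and $w\prec_\infty K^{2\alpha+4}\beta$.
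\end{definition}

The type is a label assigned by the procedure, and the stated estimates are meant on the event that this label is assigned.

\begin{proposition}\label{prop:split}
At cost $O(k)$ and with failure probability $o(1)$, every block can be partitioned into $O(1)$ rich, small and thin blocks.
\end{proposition}
\begin{proof}
We proceed recursively. Each block carries a number $b$ with $w\prec_\infty b$, and initially $b=1$. Since $w\prec\rho$, we replace $b$ by $\min\{b,\rho\}$. We stop if $\rho\le k^{-3/4}$ or $b\le K^{2\alpha+4}\beta$.

Otherwise put $b'=bK^{-\alpha-2}$. Sample $\tilde w$ at resolution $b'$. This gives a set $S$ with $|S|=O(\rho^2/b'^2)$, so $|S|\le k$. The vector $(\tilde w_i+b,\tilde w_i-b)_{i\in S}$ has squared norm $\preceq O(K^{2\alpha+4}\rho^2)$. Sample it at resolution $b'$, and call the counts $H_i^+,H_i^-$. The total cost is $O(K^{4\alpha+8}\rho/b^2)=O(k)$. Put
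\[
y_i=\frac{b'^2(H_i^+-H_i^-)}{4b}\quad(i\in S),\qquad y_i=0\quad(i\notin S).
\]
Use Lemma~\ref{lem:sample}(1) with $g_i=(\tilde w_i/b')^2$ outside $S$, and Lemma~\ref{lem:sample}(3) on $S$. For large $M$ they give $\E L(\sum_i((\tilde w_i-y_i)/b')^{2M})=O_M(k)$. Hence $w-y\prec_\infty Kb'$ and $y\prec_\infty b$. By \eqref{eq:prod},
\[
\sigma_j-p_j(y)\prec Nb^jK^{-\alpha-1}\qquad(1\le j\le D).
\]
We fail if $\max_i|y_i|\ge Kb$ or $|p_1(y)|>NbK^{-\alpha}$. Since $\sigma_1=0$, this has probability $o(1)$.

If $y$ has at least $2D$ heavy cells, the block is rich by Lemma~\ref{lem:ift}. If not, each heavy cell and the cell $[0,b/K)$ define a child, consisting of the indices $i$ with $y_i$ in that cell. In such a child at most $k$ of the $y_i$ differ from the left endpoint of the cell, so it carries the bound $b/\sqrt K$. The remaining indices form one more child, with bound $b$ and size at most $\min\{k,2N/K^2\}$. Empty children are omitted. A block is split only if $b>1/k$. So every branch has length $O(1/\delta)$, and every block has at most $2D+1$ children.
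\end{proof}

\subsection{Coordinates on a thin block}

Let $B$ be thin, and from now on put $b=K^{2\alpha+4}\beta$. We have $\sigma_2/\rho^2-1\prec k^{-1/4}$. We let $1/\sigma_2$ stand for the polynomial $\rho^{-2}P(\sigma_2/\rho^2-1)^2$, where $P$ is a Taylor polynomial of $(1+t)^{-1/2}$ of large constant degree. It is a square, and it is inverse to $\sigma_2$ up to a negligible error. The rational identities below therefore hold up to negligible errors, which we suppress. Define
\begin{gather*}
\gamma=\sigma_3/\sigma_2,\qquad Q=\Pi-ww^\top/\sigma_2,\qquad q=Q(w^2)=\Pi(w^2)-\gamma w,\\
A=Q\diag(w)Q,\qquad\kappa_l=\langle q,A^lq\rangle/\sigma_2.
\end{gather*}
These are the first two steps of the Lanczos process. At a real point with $w\neq 0$, the operator $\diag(w)$ on $\R\one\oplus\R w\oplus\operatorname{im}Q$ has the matrix
\begin{equation}\label{eq:jacobi}
\begin{pmatrix}0&\sqrt{\sigma_2/N}&0\\ \sqrt{\sigma_2/N}&\gamma&q^\top/\sqrt{\sigma_2}\\ 0&q/\sqrt{\sigma_2}&A\end{pmatrix}.
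\end{equation}
The middle diagonal entry of its $j$-th power is $\sigma_{j+2}/\sigma_2$. Thus
\begin{equation}\label{eq:P}
\sigma_{j+2}=\sigma_2\,P_j(\sigma_2/N,\gamma,\kappa_0,\dots,\kappa_{j-2})
\end{equation}
for universal polynomials $P_j$, homogeneous of degree $j$ when $\sigma_2/N,\gamma,\kappa_l$ have weights $2,1,l+2$. For $j\ge2$ the variable $\kappa_{j-2}$ has coefficient $1$ in $P_j$. So, conversely, $\kappa_l$ is a weighted homogeneous polynomial in $\sigma_2/N$ and the $\sigma_{j+2}/\sigma_2$. By \eqref{eq:prod} we have $\gamma\prec b$ and $q\prec\rho b$, and each application of $A$ multiplies a bound by $b$.

\begin{lemma}\label{lem:thin}
At cost $O(k)$ we can obtain numbers $\hat\gamma$ and $s\ge1/k$ with
\[
\gamma-\hat\gamma\prec1/k,\qquad\kappa_0-s^2\prec s/k,\qquad\rho/\sqrt N+|\hat\gamma|+s\prec b.
\]
Moreover, $\kappa_l$ becomes known up to $K^*\beta^{l+1}/k$ for $l\le D$, and $\kappa_1$ becomes known up to $K^{\alpha'}s/(\beta k^2)$, where $\alpha'=\alpha'(D)\ge2\alpha+4$.
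\end{lemma}
\begin{proof}
Lemma~\ref{lem:est} with $r=k\rho$ makes $\sum_i\tilde w_i^3$ known up to $\rho^2/k$. Dividing the estimate by $\rho^2$ gives $\hat\gamma=O(\rho)$. Put $v=\Pi(w^2)-\hat\gamma w$, so that $v-q\prec\rho/k$. The same expression in $\tilde w$ has squared norm $\preceq O(\rho^4)$. Another application of Lemma~\ref{lem:est} with $r=k\rho$ gives $s=O(\rho)$ with $|v|^2-\rho^2s^2\prec\rho^2s/k$. The displayed estimates follow, the last one from $\sigma_2\prec Nb^2$, $\gamma\prec b$ and $\kappa_0\prec b^2$.

Now let $(x,\lambda)$ be $(w,\rho)$ or $(v,\rho s)$, so that $x\prec\lambda$. We claim that at cost $O(k)$ the sum $\sum_ix_i^2w_i^j$ becomes known up to
\[
K^*\lambda^2b^j(1/\lambda+1/b)/k.
\]
For $\lambda<1/k$ the estimate $0$ suffices. Otherwise truncate $x$ at $K\lambda$ and the coordinates of $w$ at $Kb$. The sum then has degree $O(1/\lambda+1/b)$ and lies between $\pm K^*\lambda^2b^j$ in the order $\preceq$, so Lemma~\ref{lem:est} proves the claim.

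The case $x=w$ shows that $\sigma_{j+2}/\sigma_2$ is known up to $K^*\beta^{j-1}/k$. Also $\sigma_2/N$ is known up to $K^*\beta/k$. Weighted homogeneity gives the assertion on $\kappa_l$. The case $x=v$, $j=1$ shows that $\kappa_1=\langle q,wq\rangle/\sigma_2$ is known up to $K^*s\beta/(k\rho)=K^*s/(\beta k^2)$.
\end{proof}

We will need $\kappa_1$ up to $k^{-2}$. The lemma provides this if $s\le K^{-\alpha'}\beta$, and then we put $\tau=0$. Otherwise we remove $\kappa_1$ by the shift $\tau=\kappa_1/\kappa_0$. Here $\kappa_0$ is inverted in the same way as $\sigma_2$, which is possible since $\kappa_0/s^2-1\prec K^*k^{-1/8}$. In both cases $\tau\prec b$, and $\tau$ is known up to $K^*/k$. Put
\begin{equation}\label{eq:c}
c_l=\langle q,(A-\tau)^lq\rangle/\sigma_2,\qquad\text{so that}\qquad\kappa_l=\sum_j\binom lj\tau^{l-j}c_j.
\end{equation}
Then $c_0=\kappa_0$ and $c_l\prec s^2b^l$. The polynomial $c_1$ is known up to $k^{-2}$ if $\tau=0$, and is negligible otherwise. For $2\le l\le D$, the polynomial $c_l$ is known up to $K^*k^{-5/2}$.

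\subsection{Flat blocks}

The next definition lists what is needed to round a thin block with error $O(k^{-3})$.

\begin{definition}\label{def:flat}
A thin block is \emph{flat} if it comes with a number $b_0\in[\beta/2,K^*\beta]$ and a bounded integer $l\ge D+30$ such that the following four quantities are bounded in probability:
\[
\frac{\rho/\sqrt N+|\hat\gamma|+s}{b_0},\qquad\frac{L(\tau^2)}{b_0^2},\qquad\frac{\rho^2L(c_{2l})}{b_0^{2l+4}},\qquad\frac{k^3b_0^{10}}{\rho^4s^2}=\frac{\rho\,(b_0/\beta)^{10}}{(ks)^2}.
\]
\end{definition}

\begin{proposition}\label{prop:flat}
At cost $O(k)$ and with failure probability $o(1)$, the set $\{1,\dots,n\}$ can be partitioned into $O(1)$ rich, small and flat blocks.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:split} and Lemma~\ref{lem:thin}. A thin block with $(ks)^2\ge\rho K^{20\alpha+50}$ is flat with $b_0=Kb$ and $l\ge\max\{D+30,1/\delta\}$, because the third quantity is $\prec kK^{-2l}$. Call the other thin blocks \emph{critical}. They satisfy $\rho\ge1/K^*$ and $s\le K^*/k$.

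Call a block $B'$ \emph{harmless} if $\E L(\sigma_2(B'))\le K^*/k$. Every $B''\subset B'$ satisfies $\sigma_2(B'')\preceq\sigma_2(B')$. So when Proposition~\ref{prop:split} is applied to a harmless block, a critical block appears only with probability $o(1)$, and in that event we fail. It therefore suffices to split a critical block $B$ into two parts, each of which is harmless or flat.

Let $a_0,a_1$ be the roots of $t^2-\hat\gamma t-\rho^2/N$, with $|a_0|\le|a_1|$. Put $a=a_1-a_0$, $u=w-a_0\one$ and $\tilde u=\tilde w-a_0\one$. Since $Na_0^2\le\rho^2$, we have $|\tilde u|^2\preceq O(\rho^2)$. Moreover,
\begin{equation}\label{eq:two}
u(u-a\one)=q+(\gamma-\hat\gamma)w+(\sigma_2-\rho^2)\one/N\prec K^*/k.
\end{equation}

\underline{Case 1:} $|a|\ge\beta$. Apply Lemma~\ref{lem:sep} to $z=\pi\tilde u/(2a)$ with $W\asymp k\rho$. This costs $O(k)$, and \eqref{eq:two} gives $\E L(|u-a\one_S|^2)\le K^*/k$. Hence $S$ and $B\setminus S$ are harmless.

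\underline{Case 2:} $|a|<\beta$. Since $|a|=|a_0|+|a_1|\ge2\rho/\sqrt N$, we have $N\ge4\rho^2/\beta^2$. We remove outlying coordinates in stages. Fix a power of two $h_0\le K^*$ which bounds $(ks)^2$ for all critical blocks, and put $B_{2h_0}=B$ and $q_{2h_0}=q$. For $h=h_0,h_0/2,\dots,1$ do the following, where $C_1$ is a large constant.
\begin{enumerate}
\item Sample $\tilde u$ at resolution $C_1\beta h^{1/20}$. Remove the sampled indices from $B_{2h}$ to get $B_h$.
\item Apply Lemma~\ref{lem:est} with $r=\sqrt k$ to $\sigma_2(B_h)$. Fail unless the estimate of its square root lies in $[\rho/2,2\rho]$.
\item Use this estimate to invert $\sigma_2(B_h)$, and let $q_h$ be the vector $q$ of the block $B_h$. When formed from $\tilde w$, it has degree $O(1/\rho)$ and squared norm $\preceq O(\rho^4)$. Apply Lemma~\ref{lem:est} with $r=k\rho h^{-1/20}$ to get $e_h\ge h^{1/20}$ with
\begin{equation}\label{eq:eh}
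|q_h|^2/\beta^4-e_h^2\prec e_hh^{1/20},\qquad\text{uniformly in }h.
\end{equation}
\end{enumerate}
The total cost is $O(\sum_h(kh^{-1/20}+\sqrt k))=O(k)$. For large $C_1$, the set $S$ of removed indices satisfies $|S|\le\rho^2/(100\beta^2)\le N/2$ at every stage. By Lemma~\ref{lem:sample}(2) and \eqref{eq:two}, $\E L(|(u-a\one)_S|^2)\le K^*/k$. So the removed indices form a harmless set. Since $w_i=a_1+(u_i-a)$ and $|a_1|<\beta$, we also have, for $S=B\setminus B_h$,
\[
\sigma_2(B)\succeq\sigma_2(B_h)\succeq\sigma_2(B)-2|w_S|^2\succeq\sigma_2(B)-\rho^2/25-4|(u-a\one)_S|^2.
\]
Thus each of the $O(\log k)$ stages fails with probability $O(k^{-1/3})$.

Now let $h$ be the largest index with $e_h\ge\sqrt h$. It exists because $e_1\ge1$. We claim that $B'=B_h$ is flat with
\[
b_0=\beta h^{1/10},\qquad l=D+30.
\]
We mark the data of $B'$ by primes. Measure $\rho'$, fail in the event $\rho'\notin[\rho/3,3\rho]$ of probability $o(1)$, and apply Lemma~\ref{lem:thin} to the thin block $B'$.

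The chosen $h$ is random, so we sum our estimates over its possible values. After weakening $h^{1/20}$ to $h^{1/10}$, the moments in \eqref{eq:eh} are summable. The weakened estimate therefore holds at the chosen indices $h$ and $2h$. Either $e_{2h}<\sqrt{2h}$ or $h=h_0$, so
\begin{equation}\label{eq:q2h}
q_{2h}\prec\beta^2\sqrt h.
\end{equation}
At the index $h$, the bound $q_h\prec\rho s'$ gives $e_h^2\prec(ks')^2+e_h^{6/5}$. As $h\le e_h^2$ and $ks'\ge1$, the ratio $h/(ks')^2$ is bounded in probability. This bounds the fourth quantity in Definition~\ref{def:flat}.

By \eqref{eq:two} and \eqref{eq:prod} we have $u^j-a^{j-1}u\prec K^*\beta^{j-2}/k$, and thus $u^j\prec\rho\beta^{j-1}$ for $1\le j\le l+1$. The mean $\bar u$ of $u$ over $B'$ satisfies $\bar u\prec\rho/\sqrt{N'}\le\beta$. So $w'=u_{B'}-\bar u\one$ also satisfies $w'^j\prec\rho\beta^{j-1}$. This bounds the first quantity. Write $x=(q_{2h})_{B'}$. It is a monic quadratic in $w'$, and hence
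\begin{equation}\label{eq:proj}
q'=x-\langle\one,x\rangle\one/N'-\langle w',x\rangle w'/\sigma_2'.
\end{equation}
In particular $q'\prec K^*\beta^2$ and $s'\prec K^*/k$. So $\tau'=0$ with probability $1-o(1)$, which settles the second quantity.

It remains to bound the third. Fix a value of $h$. The bound \eqref{eq:q2h} holds on the event $e_{2h}<\sqrt{2h}$, which is decided before stage $h$, and it holds without restriction for $h=h_0$. On this event Lemma~\ref{lem:sample}(1) bounds the expectation of $L(|u_{B_h}^lx|^2)/b_0^{2l+4}$ by $O(h^{1+l/10-(2l+4)/10})=O(1/h)$. This is summable, so the expectation is $O(1)$ at the chosen $h$. Next,
\[
|w'^lx|^2\preceq4^l\big(|u_{B'}^lx|^2+\bar u^{2l}|x|^2\big),\qquad w'^l(q'-x)\prec\beta^{l+2}\sqrt h\le b_0^{l+2},
\]
the latter by \eqref{eq:q2h} and \eqref{eq:proj}. Hence $\E\big(L(|w'^lq'|^2)/b_0^{2l+4}\big)=O(1)$. Finally, \eqref{eq:jacobi} gives $A'^{j+1}q'=w'A'^jq'-\kappa_j'w'$, and therefore
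\[
w'^lq'-A'^lq'=\sum_{j<l}\kappa_j'w'^{\,l-j}\prec K^*\beta^{l+3}/\rho\le\beta^{l+2}.
\]
When $\tau'=0$ we have $c'_{2l}=|A'^lq'|^2/\sigma_2'$. Replacing $1/\sigma_2'$ by $\rho'^{-2}$ changes the third quantity by $\prec K^*k^{-1/4}$. So it is bounded in probability, and $B'$ is flat.
\end{proof}

\section{From moments to points}\label{sec:round}

In this section we replace the blocks by real vectors and prove Proposition~\ref{prop:key}. For a measure $\mu$ on $\R$ write $\mu(h)=\int h\,\mathrm d\mu$. Let $\eta_r(\mu)$ be the minimum of $\mu(h^2)$ over all monic polynomials $h$ of degree $r$.

\begin{lemma}\label{lem:round}
Let $r\in\{1,2\}$. Let $\mu$ be a measure on $[-1,1]$ of integer mass $N$, and suppose that $\eta=\eta_r(\mu)$ exceeds a constant depending on $D$. Then there is a random $y\in\R^N$ for which the errors $\Delta_j=p_j(y)-\mu(t^j)$, $1\le j\le D$, satisfy
\[
\Delta_j=O(1),\qquad\E\Delta_j=O(1/\eta),\qquad\Delta_j=0\ \ (j\le r+1),\qquad\E\Delta_j=0\ \ (j\le2r+1).
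\]
\end{lemma}
\begin{proof}
We begin with two observations. First, $\mu(h^2)\ge c\eta\|h\|^2$ for $\deg h\le r$, with a constant $c>0$. To see this, replace the roots of $h$ of modulus greater than $2$ by $0$, and add roots at $0$ until the degree is $r$. The resulting monic polynomial is $O(|h|/\|h\|)$ pointwise on $[-1,1]$.

Second, for $j\le D$ the orthogonal projection of $t^j$ in $L^2(\mu)$ onto the polynomials of degree at most $r$ has bounded coefficients. Indeed, the monic orthogonal polynomials $\psi_0,\dots,\psi_r$ have their roots in $[-1,1]$. So the quotient $g$ of $t^j$ on division by $\psi_i$ is bounded, and $\mu(t^j\psi_i)=\mu(g\psi_i^2)=O(\mu(\psi_i^2))$.

We now obtain all assertions except the last one. Let $\omega$ be uniform in $(0,1)$, and let $x_i$ be the least $t$ with $\mu([-1,t])\ge i-\omega$. The measure $\sum_i\delta_{x_i}$ has mean $\mu$, and its distribution function differs from that of $\mu$ by at most $1$. So the numbers $e_j=p_j(x)-\mu(t^j)$ are bounded and have mean zero. For bounded $z\in\R^{r+1}$, let $h_z$ be the polynomial of degree at most $r$ with $j\mu(t^{j-1}h_z)=z_j$ for $1\le j\le r+1$. By the first observation, $\|h_z\|$ and $\mu(h_z^2)$ are $O(1/\eta)$. For $y_i=x_i+h_z(x_i)$, Taylor expansion gives
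\[
\Delta_j=e_j+j\mu(t^{j-1}h_z)+R_j(z),\qquad R_j(z)=O\big(\|h_z\|+\mu(h_z^2)\big)=O(1/\eta).
\]
Each $R_j$ is a polynomial in $z$ of bounded degree, so its derivatives are also $O(1/\eta)$. The contraction principle gives $z$ with $z_j=-e_j+O(1/\eta)$ and $\Delta_j=0$ for $j\le r+1$. By the second observation, every $\Delta_j$ is a fixed linear form in $(e_1,\dots,e_D)$ with bounded coefficients, up to $O(1/\eta)$. Thus $\Delta_j=O(1)$ and $\E\Delta_j=O(1/\eta)$. This construction works equally well on $[-2,2]$.

To remove the bias for $r+2\le j\le2r+1$, let $\mu_0=(C/\eta)\mu$ with a large constant $C$. Change the $j$-th moment of $\mu_0$ by $\pm1$, and keep the other moments of order at most $2r+1$. By the first observation, the resulting functional is non-negative on $(2\pm t)h^2$ for $\deg h\le r$. So it is represented by a measure $\mu_1$ on $[-2,2]$, see \cite[Chapter~10]{Sch}. Both $\mu_0(\psi_r^2)$ and $\mu_1(\psi_r^2)$ are bounded. Division by $\psi_r^2$ then shows that all moments of $\mu_1-\mu_0$ up to order $D$ are bounded. Apply the construction above to $\mu-\mu_0+\mu_1$. In the coordinates $r+2,\dots,2r+1$, the mean error relative to $\mu$ is now $\pm$ the $j$-th unit vector, up to $O(1/\eta)$. The convex hull of these vectors contains a fixed ball about $0$. Mixing in these constructions with total probability $O(1/\eta)$ cancels the bias exactly and preserves the other assertions.
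\end{proof}

For small blocks only the third moment needs attention.

\begin{lemma}\label{lem:skew}
Let $N\ge2$ and $\lambda_N=(N-2)/\sqrt{N(N-1)}$. Then $\sigma_3^2\preceq\lambda_N^2\sigma_2^3$, and $p_3$ takes every value in $[-\lambda_N,\lambda_N]$ on the unit sphere of $\one^\perp$.
\end{lemma}
\begin{proof}
The polynomial $\sigma_3$ is the trace inner product of $\Pi\diag(w)\Pi$ and $ww^\top-\frac{\sigma_2}{N-1}\Pi$. Their squared norms are $\frac{N-2}N\sigma_2$ and $\frac{N-2}{N-1}\sigma_2^2$, so Cauchy--Schwarz gives the inequality. The values $\pm\lambda_N$ are attained at multiples of $(N-1,-1,\dots,-1)$, and the sphere is connected for $N\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Apply Proposition~\ref{prop:flat}. Then use Lemma~\ref{lem:est} to make $Y_1,Y_2$, every $\xi$, and the $\sigma_j$ of every rich block known up to $1/k$. This completes the measurements, and none of them depends on $\theta$.

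We use only boundedly many estimates below. By Markov's inequality, with probability at least $1-\theta$ there is no failure and all of them hold for the final state itself, with constants depending on $\theta$. Fix such a state $L$. From now on, implied constants may depend on $\theta$, and $\E$ refers to a new random experiment.

\smallskip\noindent\underline{Step 1:} \emph{Matching means and covariances.}
By \eqref{eq:center}, \eqref{eq:P} and \eqref{eq:c}, and up to a negligible error, $F$ is a polynomial $G$ of bounded degree and with bounded coefficients in the following boundedly many parameters. We divide them into \emph{principal} and \emph{minor} ones, using a large constant $C_2=C_2(D,\theta)$.
\begin{itemize}
\item $Y_1,Y_2$, every $\xi$, and $\sigma_2,\dots,\sigma_D$ of every rich block are principal.
\item In a small block, $\sigma_3,\dots,\sigma_D$ are minor. The parameter $\sigma_2$ is principal if $k\rho\ge C_2$, and minor otherwise.
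\item In a flat block, $\sigma_2,\gamma,\tau$ are principal and $c_1,\dots,c_{D-4}$ are minor. The parameter $c_0$ is principal if $ks\ge C_2$, and minor otherwise.
\end{itemize}
We replace each parameter by a real random variable, marked by a star. Let $z$ be the vector of principal parameters and let $\Gamma$ be its covariance matrix under $L$, which is positive semidefinite. Put $z^*=L(z)+\Gamma^{1/2}\epsilon$, where $\epsilon$ is a vector of independent uniform signs. Then $z^*$ has mean $L(z)$ and covariance $\Gamma$, and $|z_i^*-L(z_i)|=O(\sqrt{\Gamma_{ii}})$. For large $C_2$, the principal parameters $\sigma_2$ and $c_0$ of small and flat blocks satisfy $\sigma_2^*\asymp\rho^2$ and $c_0^*\asymp s^2$.

A minor parameter is replaced by its value under $L$, with two exceptions which preserve the mean. In a small block with principal $\sigma_2$, put
\[
\sigma_3^*=\lambda\,(\sigma_2^*)^{3/2},\qquad\lambda=L(\sigma_3)\big/\E\big((\sigma_2^*)^{3/2}\big).
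\]
In a flat block put $c_j^*=\zeta L(c_j)$, where $\zeta=c_0^*/L(c_0)$ if $c_0$ is principal and $\zeta=1$ otherwise. Then $c_j^*-L(c_j)=O(sb^j/k)$. This is $O(K^*k^{-5/2})$ for $j\ge2$. For $j=1$ it is $O(k^{-2})$ if $\tau=0$, and otherwise $c_1^*$ is negligible.

Thus, both under $L$ and in the starred version, principal parameters deviate from their means by $O(k^{-1})$ and minor ones by $O(k^{-2})$. The only exception is a non-zero $\tau$, whose deviation is $O(K^a/k)$ for some $a=a(D)$. In that case we use the parameters $K^{-a}\tau$ and $K^{aD}c_j$ instead. By \eqref{eq:c} the coefficients of $G$ stay bounded, and the bounds on the deviations now hold without exception.

Expand $G$ about the means. The linear terms have the same expectation in both versions, and so do the quadratic terms in the principal parameters. All other non-constant terms have expectation $O(k^{-3})$. Hence
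\begin{equation}\label{eq:match}
L(F)=\E\,G^*+O(k^{-3}),
\end{equation}
where $G^*$ is the value of $G$ at the starred parameters. For flat blocks define $\sigma_3^*,\dots,\sigma_D^*$ by \eqref{eq:P} and \eqref{eq:c}.

\smallskip\noindent\underline{Step 2:} \emph{Realizing the blocks.}
Condition on $\epsilon$. For each block we find a random $y\in\one^\perp\subset\R^B$ such that $\Delta=(p_j(y)-\sigma_j^*)_{2\le j\le D}$ is bounded and
\begin{equation}\label{eq:goal}
|\E\Delta|+\E|\Delta|^2=O(k^{-3}).
\end{equation}
For a rich block, $\sigma^*$ lies in $\mathcal K_N$ when $k$ is large, so we can take $\Delta=0$.

Consider a small block. For $N=1$ there is nothing to do. Otherwise take $y=\sqrt{\sigma_2^*}\,\omega$ with a unit vector $\omega\perp\one$. For $j\ge4$ we have $\Delta_j=O(\rho^4)=O(k^{-3})$. If $\sigma_2$ is minor, then also $\Delta_3=O(\rho^3)=O(k^{-3})$. If $\sigma_2$ is principal, put $m=L(\sigma_2)$ and $e=\sigma_2/m-1$. Then $L(e)=0$ and $L(e^j)=O((k\rho)^{-j})$. Let $T_\pm$ be the quadratic Taylor polynomials of $(1+e)^{\pm3/4}$. Since $T_+T_--1$ is divisible by $e^3$, Cauchy--Schwarz and Lemma~\ref{lem:skew} give
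\begin{align*}
|L(\sigma_3)|&\le\lambda_Nm^{3/2}L(T_+^2)^{1/2}L\big((1+e)^3T_-^2\big)^{1/2}+O(k^{-3})\\
&=\lambda_Nm^{3/2}\big(1+\tfrac38L(e^2)\big)+O(k^{-3}).
\end{align*}
The mean of $(\sigma_2^*)^{3/2}$ over $\epsilon$ is $m^{3/2}(1+\frac38L(e^2))+O(k^{-3})$. So $|\lambda|\le\lambda_N+O((k\rho)^{-3})$, and by Lemma~\ref{lem:skew} we can choose $\omega$ with $\Delta_3=O(k^{-3})$.

Consider a flat block. The Hankel matrices of the sequence $(L(c_j))_j$ are positive semidefinite, because $1/\sigma_2$ is a square and $A$ is symmetric. So there is a finitely supported measure $\nu$ with $\nu(t^j)=L(c_j)$ for $j\le2l$, see \cite[Chapter~9]{Sch}. We cut off its tail at random. Let $\Xi\in[1,k^{1/20}]$ satisfy $\mathbb P(\Xi\ge x)=x^{-11}$ on this interval, and put
\[
\nu_\Xi=\zeta\max\{1,|t|/b_0\}^{11}\,\nu\big|_{[-\Xi b_0,\Xi b_0]}.
\]
Flatness gives $\nu((t/b_0)^{2l})=O(b_0^4/\rho^2)$. Hence for $j\le D-4$ the difference $\nu_\Xi(t^j)-c_j^*$ is $O(b_0^4/\rho^2)=O(K^*k^{-2})$. Its mean comes only from $|t|>k^{1/20}b_0$, and is $O(k^{-3})$ since $2l-j\ge60$.

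Form the matrix \eqref{eq:jacobi} on $\R^2\oplus L^2(\nu_\Xi)$ with the entries $\sigma_2^*$ and $\gamma^*$, with the constant function $1$ in place of $q/\sqrt{\sigma_2}$, and with multiplication by $\tau^*+t$ in place of $A$. Let $\mu$ be $N$ times its spectral measure at the first basis vector. Then $\mu$ has mass $N$ and mean zero, and its moments are given by \eqref{eq:P} and \eqref{eq:c} with $\nu_\Xi(t^j)$ in place of $c_j$. So the vector $(\mu(t^j)-\sigma_j^*)_j$ satisfies \eqref{eq:goal}.

By flatness, $\mu$ is supported in $[-b_1,b_1]$ with $b_1\asymp\Xi b_0$. We have $\eta_1(\mu)=\sigma_2^*\asymp\rho^2$, and $\rho/b_1\to\infty$. Moreover $\eta_2(\mu)=\sigma_2^*\nu_\Xi(1)$, which gives
\[
\rho^2s^2=O\big(\eta_2(\mu)+b_0^4\big).
\]
Apply Lemma~\ref{lem:round} after scaling by $1/b_1$. If $\eta_2(\mu)/b_1^4$ exceeds the constant in that lemma, use $r=2$. The mean and the mean square of the rounding error are then $O(b_1^8+b_1^{10}/\eta_2(\mu))$. Otherwise $\rho^2s^2=O(b_1^4)$, and $r=1$ gives the bound $O(b_1^6/\rho^2)$. In both cases the bound is
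\[
O\Big(b_1^8+\frac{b_1^{10}}{\rho^4s^2}\Big)=O(\Xi^{10}k^{-3}),
\]
by the last condition in Definition~\ref{def:flat}. Since $\E\,\Xi^{10}=O(1)$, this proves \eqref{eq:goal}.

\smallskip\noindent\underline{Step 3:} \emph{Conclusion.}
Define $x\in\R^n$ by $x_B=\xi^*\one/\sqrt N+y$ on each block. By \eqref{eq:center}, $F$ is a polynomial with bounded coefficients in $Y_1,Y_2$ and the $\xi,\sigma_j$ of the blocks. Taylor expansion in $\Delta$, together with \eqref{eq:goal} and \eqref{eq:match}, gives
\[
0\le\E F(Y_1^*,Y_2^*,x)=\E\,G^*+O(k^{-3})=L(F)+O(k^{-3}).\qedhere
\]
\end{proof}

\section{Two extensions of Theorem~\ref{thm:main}}\label{sec:gen}

\subsection{Non-homogeneous symmetric functions}
The following is an effective form of \cite[Theorem~5.1]{DS}.

\begin{corollary}
Let $f\in\R[p_2,p_3,\dots]$ have degree $2d$. Suppose that its homogenization satisfies $f^h(x_0,x)\ge\varepsilon>0$ in every dimension whenever $x_0^2+p_2(x)=1$. Then $(1+p_2)^kf\in\SSigma$ for all $k\ge C_d(\|f\|/\varepsilon)^{1/3}$.
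\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:general} to $f^h(Y_1,X)-\varepsilon(Y_1^2+p_2)^d$ and put $Y_2=0$. Homogenize as in the proof of Theorem~\ref{thm:main}, and put $Y_1=1$.
\end{proof}

\subsection{Symmetric functions involving $p_1$}
Let $f=\sum_{j=0}^{2r}f_jp_1^j$ be homogeneous of degree $2d$, with $r\le d$ and $f_j\in\R[p_2,p_3,\dots]$. In \cite[Theorem~5.4]{DS} it is assumed that both $f$ and $f_{2r}$ have a positive lower bound on $\mathbb S^\infty$. Since the $f_j$ are bounded there, this implies the hypothesis of the next result for some $\varepsilon>0$.

\begin{corollary}\label{cor:p1}
If $f\ge\varepsilon(1+p_1^2)^r$ on $\mathbb S^\infty$, then $p_2^k(p_2+p_1^2)^kf\in\SSigma$ for all $k\ge C_d(\|f\|/\varepsilon)^{1/3}$.
\end{corollary}
\begin{proof}
Appending $M$ coordinates equal to $t/M$ shifts $p_1$ by $t$, and its effect on the other power sums vanishes as $M\to\infty$. Hence
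\[
F=\sum_jf_jY_1^{2r-j}Y_2^j-\varepsilon p_2^{d-r}(p_2Y_1^2+Y_2^2)^r
\]
is non-negative in every dimension. Apply Theorem~\ref{thm:general}, rescaled to the sphere of radius $\sqrt2$, and restrict to $p_2=Y_1^2+Y_2^2=1$. On this set $\sum_jf_jY_1^{2r-j}Y_2^j$ is a sum of squares of polynomials of degree at most $k$. Homogenize in $(Y_1,Y_2)$ and substitute $(1,p_1)$. It follows that on the unit sphere $(p_2+p_1^2)^kf$ is a sum of squares of polynomials of degree at most $2k+d$. Now homogenize in $X$.
\end{proof}

\begin{remark}
The condition $f\ge\varepsilon$ alone is not sufficient. By \cite[Example~6.6]{DS} there is a non-negative homogeneous $h\in\R[p_2,p_3,\dots]$, of some degree $2d-2$, with $p_2^kh\notin\SSigma$ for all $k$. Then $f=p_2^d+p_1^2h$ is at least $1$ on $\mathbb S^\infty$. Suppose that $p_2^k(p_2+p_1^2)^jf\in\SSigma$ for some $j,k\ge0$. Append $M$ coordinates $t/M$ to $X_1,\dots,X_n$ and let $M\to\infty$. The limit is sos in $X_1,\dots,X_n,t$, because the sos cone is closed. So its leading coefficient in $t$, which is $(p_2^kh)^{(n)}$, is sos for every $n$. This is a contradiction.
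\end{remark}

\section{Optimality of the exponent}

In this section we construct symmetric functions which vanish at a formal point with a half-integer multiplicity.

\begin{theorem}\label{thm:lower}
For every $d\ge5$ there is $c_d>0$ such that the following holds for all small $\varepsilon>0$. There is a homogeneous $f\in\R[p_2,\dots,p_6]$ of degree $2d$ with $\varepsilon\le f\le1$ on $\mathbb S^\infty$ and $p_2^kf\notin\SSigma$ for all $k\le c_d\,\varepsilon^{-1/3}$.
\end{theorem}

Let $N\in\frac12+\mathbb Z$ be large, and consider the symmetric function of degree $10$
\[
F_N=\sum_iX_i^2\Big(p_2X_i^2-2p_3X_i+\frac{p_2^2}{2\sqrt N}\Big)^2+p_2\Big(p_4-\frac{N+1}{4N}p_2^2\Big)^2.
\]
It lies in $\R[p_2,\dots,p_6]$, and $\|F_N\|=O(1)$.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that $F_N\ge2cN^{-3}$ on $\mathbb S^\infty$ for all large $N$.
\end{lemma}
\begin{proof}
Let $x\in\mathbb S^\infty$ and suppose that $e=\sqrt{F_N(x)}\le N^{-3/2}$. The second summand gives $\max_ix_i^2\ge p_4(x)\ge1/5$. Since $F_N(-x)=F_N(x)$, we may assume $x_1\ge1/\sqrt5$. Put $m=p_3(x)$. The term $i=1$ gives $m=x_1/2+O(N^{-1/2})$. So $t^2-2mt+1/(2\sqrt N)$ has real roots $a\asymp N^{-1/2}$ and $b\asymp1$. With $I=\{i\mid x_i>m\}$ we obtain
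\[
\sum_{i\in I}x_i^2(x_i-b)^2+\sum_{i\notin I}x_i^2(x_i-a)^2=O(e^2).
\]
By Cauchy--Schwarz, $\sum_{i\in I}x_i^2|x_i-b|+\sum_{i\notin I}x_i^2|x_i-a|=O(e)$. Put $W=\sum_{i\in I}x_i^2$. Then $\frac{a+b}2=m=Wb+(1-W)a+O(e)$. Hence $W=\frac12+O(e)$ and $|I|b^2=\frac12+O(e)$.

Let $J=\{i\notin I\mid x_i>a/2\}$. The coordinates outside $I\cup J$ contribute $O(e^2/a^2)$ to $p_2(x)$. For $i\in J$ we have $|x_i^2-a^2|\le6x_i^2|x_i-a|/a$. Thus $|J|a^2=\frac12+O(e\sqrt N)$. Multiplying the two estimates and using $a^2b^2=1/(4N)$ gives
\[
|I|\,|J|=N+O(eN^{3/2}).
\]
The left-hand side is an integer, so $eN^{3/2}$ is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=2N$. Grigoriev \cite{Gri} (see also \cite[Appendix~C]{LPWY}) proved that the functional on $\R[y_1,\dots,y_n]/(y_i^2-y_i)$ given by $\mathcal G(\prod_{i\in S}y_i)=\binom N{|S|}/\binom n{|S|}$ is non-negative on squares of polynomials of degree less than $N$. It satisfies $\mathcal G(h(\sum_iy_i))=h(N)$ for every univariate $h$ of degree at most $n$.

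Put $a=1/\sqrt{2N}$ and $b=1/\sqrt2$, and substitute $X=(b,ay_1,\dots,ay_n)$. Then $p_j$ becomes $b^j+a^j\sum_iy_i$. So $\mathcal G$ evaluates symmetric functions of degree at most $n$ at $p_j=b^j+Na^j$. These values are $p_2=1$, $p_3=\frac{a+b}2$ and $p_4=\frac{N+1}{4N}$, and $ab=1/(2\sqrt N)$. Hence both summands of $F_N$ evaluate to zero. For
\[
f=p_2^{d-5}\big(F_N-cN^{-3}p_2^5\big)
\]
and $k+d<N$ we get $\mathcal G(p_2^kf)=-cN^{-3}<0$. So $(p_2^kf)^{(n+1)}$ is not sos. By Lemma~\ref{lem:gap}, $cN^{-3}\le f\le O(1)$ on $\mathbb S^\infty$. It remains to rescale $f$ and to choose $N\asymp\varepsilon^{-1/3}$.
\end{proof}

\section{Conclusion and open questions}

In every even degree at least $10$, the worst-case exponent in the any-dimensional Reznick Positivstellensatz has order exactly $\varepsilon^{-1/3}$ (Theorems~\ref{thm:main} and~\ref{thm:lower}). The upper bound holds in all degrees, and the lower bound is already attained in $O(\varepsilon^{-1/3})$ variables.

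We have not tracked how $C_d$ depends on $d$, and we do not know the optimal order in degrees $6$ and $8$. The functions $F_N$ involve odd power sums, so a smaller exponent may suffice for even symmetric functions. Finally, Corollary~\ref{cor:p1} uses the multiplier $p_2(p_2+p_1^2)$. What is the optimal order for functions involving $p_1$ if only powers of $p_2$ are allowed?

\begin{thebibliography}{99}
\bibitem{BKS14} B.~Barak, J.~Kelner and D.~Steurer. Rounding sum-of-squares relaxations. STOC 2014. arXiv:1312.6652.
\bibitem{BKS17} B.~Barak, P.~Kothari and D.~Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. STOC 2017. arXiv:1701.06321.
\bibitem{BGH} A.~Taveira Blomenhofer, S.~Gribling, D.~Henrion, M.~Korda, P.~Kumar, V.~Magron, L.~Slot, L.~F.~Vargas and J.~Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638, 2026.
\bibitem{BHMT} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305:53--74, 2002.
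\bibitem{DS} S.~Debus and R.~Schabert. Any-dimensional Positivstellens\"atze for symmetric functions. arXiv:2606.27551, 2026.
\bibitem{DS2} S.~Debus and R.~Schabert. Hilbert's 17th problem for symmetric functions: undecidability and a counterexample. arXiv:2611.16690, 2026.
\bibitem{FF} K.~Fang and H.~Fawzi. The sum-of-squares hierarchy on the sphere and applications in quantum information theory. \emph{Math. Program.} 190:331--360, 2021.
\bibitem{Gri} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity} 10:139--154, 2001.
\bibitem{LPWY} T.~Lee, A.~Prakash, R.~de Wolf and H.~Yuen. On the sum-of-squares degree of symmetric quadratic functions. CCC 2016. arXiv:1601.02311.
\bibitem{Mad} W.~G.~Madow. On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20:333--354, 1949.
\bibitem{Rez} B.~Reznick. Uniform denominators in Hilbert's seventeenth problem. \emph{Math. Z.} 220:75--97, 1995.
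\bibitem{Sch} K.~Schm\"udgen. \emph{The Moment Problem}. Graduate Texts in Mathematics 277, Springer, 2017.
\end{thebibliography}

\end{document}
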